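\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\rat}{{\mathbb Q}}
\newcommand{\sm}{\setminus}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Sym}{\operatorname{Sym}^2}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{Cycles of Flags, Quadrics and Global Rigidity of Braced Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The braced triangulated spheres which are generically globally rigid in $\R^3$ were characterised by Jord\'an and Tanigawa. We extend this characterisation to polyhedra whose faces need not be simplices, of any topological type and in any dimension $d\geq 3$. A generic closed polyhedral hypersurface in $\R^d$, with rigid facets and any set of braces, is globally rigid unless it is separated by a set of vertices lying in a hyperplane or is an unbraced triangulated $2$-sphere. The proof is based on a classification of the polyhedral cycles which lie on the largest possible number of quadrics.
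\end{abstract}

\section{Introduction}
Cauchy's theorem says that a convex polyhedron is determined, among convex polyhedra, by the shapes of its faces and their incidences. We ask when these data determine a polyhedron among \emph{all} polyhedra, including those which are non-convex or self-intersecting.

A \emph{framework} in $\R^d$ consists of a graph $G=(V,E)$ and a map $p:V\to\R^d$. A second map $q:V\to \R^d$ is \emph{equivalent} to $p$ if it gives each edge of $G$ the same length. The framework is \emph{globally rigid} if every such $q$ is the image of $p$ under an isometry. When the coordinates of $p$ are algebraically independent over $\rat$, this property depends only on $G$, by results of Connelly \cite{C} and Gortler, Healy and Thurston \cite{GHT}. If it holds, the graph $G$ is said to be \emph{globally rigid in $\R^d$}.

Our starting point is the following theorem of Jord\'an and Tanigawa \cite{JT}, which was given a shorter proof by Cruickshank, Jackson and Tanigawa \cite{CJT1}.

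\begin{theorem}\label{thm:JT}
Let $G$ be obtained from a plane triangulation on at least five vertices by adding a set of edges, called braces. Then $G$ is globally rigid in $\R^3$ if and only if it is $4$-connected and the set of braces is nonempty.
\end{theorem}

Cruickshank, Jackson and Tanigawa \cite{CJT2} went on to treat triangulated $(d-1)$-manifolds and, more generally, simplicial circuits. For $d\geq 3$, the graph of such a complex with at least $d+2$ vertices is globally rigid in $\R^d$ if and only if it is $(d+1)$-connected and, when $d=3$, non-planar. These proofs use special cases of Whiteley's vertex splitting conjecture, which has recently been settled by Cruickshank \cite{Cr}.

All of these results require algebraically independent coordinates, so they do not apply to a polyhedron with even one quadrilateral face. We will remove the restriction to simplicial faces.

\subsection{Polyhedral hypersurfaces}
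Fix $d\geq 3$. Let $\cP$ be a nonempty finite set of convex $(d-1)$-polytopes in $\R^d$. We call them \emph{facets}, and call their $(d-2)$-faces \emph{ridges}. We say that $\cP$ is a \emph{polyhedral hypersurface} if:
\begin{enumerate}
\item[(P1)] every ridge is a face of an even number of members of $\cP$, and no nonempty proper subset of $\cP$ has this property;
\item[(P2)] any two ridges intersect in a set of dimension less than $d-2$;
\item[(P3)] any two facets with a common ridge lie in different hyperplanes.
\end{enumerate}
Self-intersections are allowed. Examples include the boundary of any convex $d$-polytope, any connected closed polyhedral $(d-1)$-manifold in $\R^d$ which satisfies (P3), and any non-trivial simplicial circuit of \cite{CJT2} with its vertices in general position.

Let $V$ be the set of vertices of the facets and let $p:V\to\R^d$ be the inclusion. A \emph{bracing} of $\cP$ is a graph $G$ on $V$ in which the vertex set $V(F)$ of each facet $F$ is a clique. Any further edges are \emph{braces}; there need not be any. A \emph{flat separator} of $(G,p)$ is a set $X\subset V$ such that $G-X$ is disconnected and $p(X)$ lies in a hyperplane.

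The \emph{realisation space} $\cR$ of $\cP$ consists of the maps $q:V\to\R^d$ which take each $V(F)$ bijectively to the vertex set of a polytope and induce an isomorphism of face lattices. A point of $\cR$ is \emph{generic} if every rational polynomial which vanishes at it also vanishes on some neighbourhood of it in $\cR$. Such points are dense in $\cR$ by Baire's theorem. We call $\cP$ generic if $p$ is. When all facets are simplices, $\cR$ is open and this is the usual algebraic independence.

\begin{theorem}\label{thm:main}
Let $G$ be a bracing of a generic polyhedral hypersurface in $\R^d$, where $d\geq3$. Then $(G,p)$ is globally rigid if and only if it has no flat separator and, when $d=3$, $G$ is not a $4$-connected plane triangulation.
\end{theorem}

When all facets are simplices, the flat separators are the separators of size at most $d$. Hence Theorem \ref{thm:main} contains both Theorem \ref{thm:JT} and the above result of \cite{CJT2}. Our proof uses neither of them.

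Very little genericity is needed for sufficiency: the facets may have arbitrary projective shapes. Let $W$ be the vector space of all functions $V\to\R$ whose restriction to each $V(F)$ is affine. It contains the constant function $1$ and the coordinates of $p$. For $\xi=(\xi_0,\dots,\xi_d)\in W^{d+1}$ close to $(1,p)$, put
\[
p_\xi=(\xi_1/\xi_0,\dots,\xi_d/\xi_0).
\]
Passing from $p$ to $p_\xi$ moves each facet by a projective transformation, and $p_\xi\in\cR$.

\begin{theorem}\label{thm:perturb}
Let $G$ be a bracing of any polyhedral hypersurface in $\R^d$, where $d\geq 3$. Suppose that $(G,p)$ has no flat separator and, when $d=3$, that $G$ is not a $4$-connected plane triangulation. Then $(G,p_\xi)$ is globally rigid for almost all $\xi$ in some neighbourhood of $(1,p)$ in $W^{d+1}$.
\end{theorem}

The condition on flat separators cannot be replaced by $(d+1)$-connectivity. For example, the bipyramid over a cube in $\R^4$ has the $8$-connected bracing $K_{2,2,2,2,2}$, but the vertices of the cube form a flat separator in every realisation. For convex polyhedra in $\R^3$ this does not happen, and the statement of Theorem \ref{thm:JT} carries over.

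\begin{corollary}\label{cor:convex}
Let $G$ be a bracing of a generic convex polyhedron in $\R^3$ with at least five vertices. Then $(G,p)$ is globally rigid if and only if $G$ is $4$-connected and there is at least one brace or at least one non-triangular face.
\end{corollary}

\subsection{Quadrics}
We will show that, if $(G,p_\xi)$ is not globally rigid, then $\cP$ is the projection of a polyhedral cycle in a higher dimensional space which lies on many quadrics. This step adapts the stress argument of Connelly \cite{C} and the shared stress kernel of Gortler, Healy and Thurston \cite{GHT}.

Theorem \ref{thm:rigid} bounds the number of quadrics containing such a cycle. Its proof carries the decomposition of Fogelsanger \cite{F} and the vertex splitting argument of Whiteley \cite{W} over to arbitrary arrangements of subspaces. Theorem \ref{thm:tight}, which is the main step, describes the cases of equality. Neither theorem has a genericity hypothesis. Both are analogous to the classical results of Castelnuovo and Fano on irreducible varieties lying on many quadrics, see \cite{Ha}.

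\section{Cycles of flags}\label{sec:flags}
We will repeatedly project a polyhedral cycle from a point. Facets may then collapse or overlap, so we first introduce a class of cycles which is closed under projection.

Let $U$ be a finite dimensional complex vector space, and write $\spn{X}$ for the span of $X$. A \emph{$j$-flag} is a sequence of subspaces $L_1\subset\dots\subset L_j$ with $\dim L_i=i$. A \emph{$j$-chain} $c$ is a finite set of $j$-flags, and chains are added modulo two. The first members of the flags in $c$ are its \emph{vertices} and the last members are its \emph{facets}. We say that $c$ lies in a set, or spans a space, if the union of its facets does.

Flags are simplices of the order complex of the poset of nonzero subspaces of $U$, and we let $\partial$ be the reduced boundary map of this complex modulo two. A \emph{$j$-cycle} is a $j$-chain $c$ with $\partial c=0$. Explicitly, each sequence obtained by deleting one member of a flag in $c$ arises from an even number of flags in $c$. A \emph{cycle} will mean a $d$-cycle.

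Let $c$ be a $j$-cycle with $j\geq2$, and let $c_F$ be the set of its flags which end with the facet $F$. The terms of $\partial c_F$ which contain $F$ cancel. Hence $\partial c_F$ is the nonzero $(j-1)$-cycle obtained by deleting $F$ from these flags. We call its facets the \emph{ridges} of $F$. For a set $\cA$ of facets, put $c_\cA=\sum_{F\in\cA}c_F$. A \emph{circuit} is a nonzero cycle $c$ such that $c_\cA$ is not a cycle for any nonempty proper subset $\cA$ of its facets. Every cycle is a sum of circuits of the form $c_\cA$.

\begin{lemma}\label{lem:basic}
Let $c$ be a nonzero $j$-cycle.
\begin{enumerate}
\item[(a)] If $j\geq2$, then each ridge of a facet $F$ is a ridge of another facet, and different ridges of $F$ give different facets.
\item[(b)] No nonzero vector lies in every facet of $c$.
\item[(c)] If $j\geq 2$, then every facet has at least $j$ ridges, and $c$ has at least $j+1$ facets.
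\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $\sum_F\partial c_F=0$ and any two ridges of $F$ span $F$. Part (b) is clear when $j=1$. Suppose $j\geq2$ and $x\neq0$ lies in every facet. By induction, some ridge $R$ does not contain $x$. Then $R+\spn{x}$ is the only facet containing $R$, contrary to (a). Finally, (b) shows that the ridges of $F$ are hyperplanes of $F$ with zero intersection. Together with (a), this gives (c).
\end{proof}

\begin{lemma}\label{lem:cone}
Let $b$ be a $(d-1)$-cycle and $x\neq0$. Then there is a $d$-chain $x*b$ with boundary $b$, each of whose facets is $R+\spn{x}$ for some facet $R$ of $b$ with $x\notin R$.
\end{lemma}
\begin{proof}
Consider the poset consisting of $\spn{x}$ and the spaces $L$ and $L+\spn{x}$, for all members $L$ of flags in $b$. Its order complex is contractible since $L\subseteq L+\spn{x}\supseteq\spn{x}$, see \cite[Section 1]{Q}. Hence $b$ is a boundary in this complex. A simplex of the complex with $d$ members is a $d$-flag whose last member has the stated form.
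\end{proof}

\begin{lemma}\label{lem:connected}
Suppose that a circuit $c$ is a sum of nonzero cycles. Then $c=c_1+\dots+c_r$ for some of these cycles, ordered so that each $c_i$ with $i\geq2$ shares a facet with an earlier one.
\end{lemma}
\begin{proof}
Join two of the cycles if they share a facet. The sum over each component of the resulting graph is a cycle of the form $c_\cA$, so is equal to $0$ or $c$. Take a component whose sum is $c$.
\end{proof}

For $x\neq0$, let $\pi:U\to U/\spn{x}$ be the projection. It preserves inclusions, so induces a map $\pi_*$, commuting with $\partial$, on the chains which do not have $\spn{x}$ as a vertex. This map sends a flag to zero if its last member contains $x$, and to its image under $\pi$ otherwise.

\section{Rigidity and vertex splitting}\label{sec:rigid}
We identify the dual of $\Sym U$ with the space of quadratic forms on $U$, and use the same symbol for a quadratic form and its bilinear form. For a subspace $S\subseteq\Sym U$, let
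\[
B(S)=\{x\in U: x^2\in S\}.
\]
This is the common zero set of the forms in the annihilator $S^\perp$. A subspace $L$ lies in $B(S)$ if and only if $\Sym L\subseteq S$. We will often use the following fact about quadrics.
\begin{enumerate}
\item[($*$)] If $B(S)$ contains two hyperplanes of a subspace $L$, and a vector of $L$ which lies in neither of them, then $L\subseteq B(S)$.
\end{enumerate}
For nonzero $x\in B(S)$, put $\Theta_x=\{y\in U: xy\in S\}$. This contains every subspace of $B(S)$ through $x$. The image $\pi S$ of $S$ in $\Sym(U/\spn{x})$ satisfies
\begin{equation}\label{eq:drop}
\dim\pi S=\dim S-\dim\Theta_x.
\end{equation}
For a cycle $c$, let $S(c)$ be the sum of the spaces $\Sym F$ over its facets $F$, and put $B(c)=B(S(c))$.

We say that $S$ is \emph{rigid on $U$} if $S+\Sym A=\Sym U$ for some subspace $A$ of codimension $d+1$ in $U$. Equivalently, no nonzero form in $S^\perp$ vanishes on $A$. The same is then true for a general $A$. If $\dim U=n$, the codimension of $\Sym A$ is
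\[
\phi(n)=(d+1)n-\binom{d+1}{2}.
\]

\begin{lemma}\label{lem:glue}
\begin{enumerate}
\item[(a)] If $S$ is rigid on $U$, then $\dim S\geq\phi(\dim U)$. If equality holds, then $\dim(S\cap\Sym L)\leq\phi(\dim L)$ for every subspace $L$ of dimension at least $d+1$.
\item[(b)] If $S_i$ is rigid on $U_i$ for $i=1,2$ and $\dim(U_1\cap U_2)\geq d$, then $S_1+S_2$ is rigid on $U_1+U_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The inequality is immediate. If equality holds and $A$ is general, then $S\cap\Sym A=0$. Hence $S\cap\Sym L$ meets $\Sym(A\cap L)$ only in zero, and the latter space has codimension $\phi(\dim L)$ in $\Sym L$.

(b) Let $\xi:U_1+U_2\to\C^{d+1}$ be a general linear map, and suppose that $Q\in(S_1+S_2)^\perp$ vanishes on $\ker\xi$. Then $Q=\xi\cdot\eta$ for some linear map $\eta$ to $\C^{d+1}$. By rigidity $Q$ vanishes on $U_i$, so $\eta=M_i\xi$ on $U_i$ for a skew-symmetric matrix $M_i$. The skew-symmetric matrix $M_1-M_2$ annihilates $\xi(U_1\cap U_2)$, so has rank at most one. Thus $M_1=M_2$ and $Q=0$.
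\end{proof}

The next lemma is our version of Whiteley's vertex splitting theorem.

\begin{lemma}\label{lem:split}
Suppose that $0\neq x\in B(S)$, $\dim\Theta_x\geq d+1$ and $\pi S$ is rigid on $U/\spn{x}$. Then $S$ is rigid on $U$.
\end{lemma}
\begin{proof}
Let $A=A'\oplus\spn{x}$ be the preimage of a general subspace of codimension $d+1$ in $U/\spn{x}$. Then $\Theta_x+A+\spn{y}=U$ for some $y$. Suppose that $S$ is not rigid. For each small $t\neq0$, there is a form $Q_t\in S^\perp$ of norm one which vanishes on $A'+\spn{x+ty}$. Since $Q_t(x,x)=0$, we have $2Q_t(x,y)+tQ_t(y,y)=0$.

Let $Q\neq0$ be a limit point of $Q_t$ as $t\to0$. Then $Q$ vanishes on $A$, and $Q(x,\cdot)$ vanishes on $\Theta_x$, $A$ and $y$. Hence $Q$ descends to a nonzero form in $(\pi S)^\perp$ which vanishes on $\pi(A)$, a contradiction.
\end{proof}

We also need a version of Fogelsanger's decomposition.

\begin{lemma}\label{lem:decomp}
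Let $c$ be a circuit, and let $x\in B(c)$ be a nonzero vector which does not span a vertex of $c$. Then $c$ is a sum of nonzero cycles $c_i$ in $B(c)$ such that:
\begin{enumerate}
\item[(a)] $c_i$ is the sum of $c_{\cA_i}$, for a set $\cA_i$ of facets of $c$ which avoid $x$, and a chain whose facets all contain $x$;
\item[(b)] either $c_i$ spans a space of dimension $d+1$, or the spaces $\pi(F)$, $F\in\cA_i$, are the facets of a circuit $c_i'$ whose span is the projection of the span of $c_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\pi_*c$ is a cycle, we can partition the facets of $c$ which avoid $x$ into minimal nonempty sets $\cA_i$ for which $c_i'=\pi_*c_{\cA_i}$ is a cycle, possibly zero. Put $b_i=\partial c_{\cA_i}$ and $c_i=c_{\cA_i}+x*b_i$. Then $c_i$ is a nonzero cycle satisfying (a). Every facet of the cycle $c+\sum c_i$ contains $x$, so $c=\sum c_i$ by Lemma \ref{lem:basic}(b).

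Let $R$ be a facet of $b_i$ which avoids $x$. Since $\pi_*b_i=0$, some other facet $R'$ of $b_i$ has the same projection. Applying ($*$) to $R$, $R'$ and $x$ gives $R+\spn{x}\subseteq B(c)$. Hence $c_i$ lies in $B(c)$.

Let $F\in\cA_i$ and let $\cA$ consist of the members of $\cA_i$ with projection $\pi(F)$. If $\pi_*c_\cA=0$, then $\cA=\cA_i$ by minimality, and $c_i$ spans $F+\spn{x}$. If this never happens, then the facets of $c_i'$ are exactly the projections of the members of $\cA_i$, and $c_i'$ is a circuit by minimality. Each facet of $x*b_i$ projects into one of them, so (b) holds.
\end{proof}

\begin{theorem}\label{thm:rigid}
If $c$ is a circuit which spans $U$, then $S(c)$ is rigid on $U$.
\end{theorem}
\begin{proof}
We use induction on $\dim U$ and then on the number of facets. A cycle which spans a space $L$ of dimension $d+1$ has at least three facets, so generates $\Sym L$ by ($*$). We may therefore assume that $\dim U\geq d+2$.

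Choose $x$ in a ridge of $c$ but in no vertex, and apply Lemma \ref{lem:decomp}. By Lemmas \ref{lem:connected} and \ref{lem:glue}(b), it suffices to show that each $S(c_i)$ is rigid on the span of $c_i$. We may assume that this span has dimension at least $d+2$.

If two facets of $c_i$ contain $x$, then we apply induction to $c_i'$ and use Lemma \ref{lem:split}. Suppose that at most one does. Since at least two facets of $c$ contain $x$, the cycle $c_i$ has fewer facets than $c$. If the facets of $c_i$ could be partitioned to give two nonzero cycles, then one of these would have the form $c_\cA$ with $\cA\subseteq\cA_i$, which is impossible. Hence $c_i$ is a circuit and induction applies.
\end{proof}

\section{Circuits which lie on many quadrics}\label{sec:tight}
Let $c$ be a circuit which spans $U$. We call $c$ \emph{tight} if $\dim S(c)\leq\phi(\dim U)$, in which case equality holds by Theorem \ref{thm:rigid}.

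A \emph{separation} of $c$ is a pair $(U_1,U_2)$ of proper subspaces of $U$ such that every facet lies in one of them. Its \emph{order} is the dimension of $H=U_1\cap U_2$. The product of a linear form vanishing on $U_1$ and one vanishing on $U_2$ belongs to $S(c)^\perp$. Hence $B(c)\subseteq U_1\cup U_2$, and every subspace of $B(c)$ lies in $U_1$ or $U_2$.

When $d=3$ we refer to subspaces of dimension one, two and three as points, lines and planes. We say that $c$ is \emph{spherical} if $d=3$ and, for some $4$-connected plane triangulation $T$ whose vertices form a basis of $U$, the space $S(c)$ is equal to
\[
S(T)=\spn{\,v^2,\ uv\ :\ v\in V(T),\ uv\in E(T)\,}.
\]
We identify the edges and faces of $T$ with the lines and planes they span.

\begin{theorem}\label{thm:tight}
Let $c$ be a tight circuit which spans a space $U$ of dimension at least $d+2$. Then $c$ has a separation of order at most $d$, or $c$ is spherical.
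\end{theorem}

\subsection{Triangulations and separations}

\begin{lemma}\label{lem:sphere}
Let $T$ be a $4$-connected plane triangulation whose vertices form a basis of $U$, and let $d=3$.
\begin{enumerate}
\item[(a)] $B(S(T))$ is the union of the faces of $T$, and every nonzero cycle in it has all of these faces as facets.
\item[(b)] $\dim(S(T)\cap\Sym L)<\phi(\dim L)$ for every proper subspace $L$ of dimension at least four.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $x^2\in S(T)$ exactly when the support of $x$ is a clique, and every clique of $T$ lies in a face. By Lemma \ref{lem:basic}, a cycle which has one face as a facet also has the three adjacent faces.

(b) Let $m=\dim L$. The space $S(T)$ is invariant under diagonal matrices. Apply $\operatorname{diag}(t,t^2,t^3,\dots)$ to $L$ and let $t\to0$. The limit is spanned by a set $X$ of $m$ vertices, and the dimension of the intersection cannot drop in the limit. It is therefore at most $m+|E(T[X])|$. Since $T$ has no separating triangle, $T[X]$ is not a triangulation and so has fewer than $3m-6$ edges.
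\end{proof}

Given a separation $(U_1,U_2)$ of $c$, let $\cA$ be the set of facets which do not lie in $U_2$. The \emph{seam} of the separation is the $(d-1)$-cycle $b=\partial c_\cA$. It is also the boundary of the rest of $c$, so lies in $H$.

\begin{lemma}\label{lem:cut}
Suppose that the seam $b$ spans a space of dimension at most $d$, or that some nonzero $x\in H$ satisfies $R+\spn{x}\subseteq B(c)$ for every facet $R$ of $b$. Then $c$ is the sum of a cycle in $B(c)\cap U_1$ and a cycle in $B(c)\cap U_2$.
\end{lemma}
\begin{proof}
In the second case the cycles are $c_\cA+x*b$ and $c+c_\cA+x*b$. In the first case, $b\neq0$ since $c$ is a circuit, so $b$ has at least three facets. Its span then lies in $B(c)$ by ($*$), and the second case applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tight}}
Let $c$ be a counterexample with $n=\dim U$ as small as possible, and put $S=S(c)$ and $B=B(c)$. Call a cycle \emph{small} if it lies in $B$ and does not span $U$.

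\begin{claim}\label{clm:small}
The circuit $c$ is not a sum of small cycles.
\end{claim}
\begin{proof}
Call a circuit \emph{prime} if it is spherical or its span has dimension $d+1$. Every small circuit is tight by Lemma \ref{lem:glue}(a). By the minimality of $n$ and Lemma \ref{lem:cut}, it is either prime or a sum of cycles in $B$ with smaller spans. Hence every small cycle is a sum of small prime circuits.

If the claim is false, then we can write $c=c_1+\dots+c_r$ as in Lemma \ref{lem:connected}, with each $c_i$ small and prime. Let $j\geq2$ be the least index for which $c_1,\dots,c_j$ together span $U$. Let $U_1$ be the span of $c_1,\dots,c_{j-1}$ and $U_2$ be the span of $c_j$, and put $S_1=\sum_{i<j}S(c_i)$ and $S_2=S(c_j)$.

By Theorem \ref{thm:rigid} and Lemma \ref{lem:glue}(b), each $S_i$ is rigid on $U_i$ and $S_1+S_2$ is rigid on $U$. Since $c$ is tight, we have $S=S_1+S_2$, and so $(U_1,U_2)$ is a separation of $c$. Its order $m$ is at least $d+1$ because $c$ is a counterexample, and is less than $\dim U_2$ by the choice of $j$. Hence $c_j$ is spherical. But $S_1\cap S_2\subseteq\Sym(U_1\cap U_2)$ and
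\[
\dim(S_1\cap S_2)\geq\phi(\dim U_1)+\phi(\dim U_2)-\phi(n)=\phi(m).
\]
This contradicts Lemma \ref{lem:sphere}(b).
\end{proof}

From now on, a \emph{cut} is a separation of $c$ of order at most $d+1$. Claim \ref{clm:small} and Lemma \ref{lem:cut} give the following.
\begin{enumerate}
\item[($\dagger$)] For every cut, $\dim H=d+1$, the seam $b$ spans $H$, and no nonzero $x\in H$ satisfies $R+\spn{x}\subseteq B$ for all facets $R$ of $b$. In particular $H\not\subseteq B$.
\end{enumerate}

\begin{claim}\label{clm:n}
$n\geq d+3$.
\end{claim}
\begin{proof}
If $n=d+2$, then $S^\perp$ contains a nonzero form $Q$. If $Q$ has rank at most two, then its linear factors give a separation of order $d$. Otherwise, since $Q$ vanishes on the facets and these have codimension two, its rank is three or four and every facet contains its radical. The radical is nonzero because $n\geq5$, and this contradicts Lemma \ref{lem:basic}(b).
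\end{proof}

Let $L$ be a ridge of $c$ or a $(d+1)$-dimensional subspace of $B$. We call $x\in L$ \emph{general} if every sum of members of flags in $c$ which contains $x$ also contains $L$. This excludes only finitely many proper subspaces of $L$.

\begin{claim}\label{clm:project}
Let $x$ be general in $L$. Then $\dim\Theta_x=d+1$, and one of the following holds:
\begin{enumerate}
\item[(i)] $L\subseteq H$ for some cut;
\item[(ii)] $d=3$, $\pi S=S(T)$ for a $4$-connected plane triangulation $T$ whose vertices form a basis of $U/\spn{x}$, and every face of $T$ is the projection of a facet of $c$.
\end{enumerate}
\end{claim}
\begin{proof}
We have $\dim\Theta_x\geq d+1$, since each ridge lies in two facets. Apply Lemma \ref{lem:decomp}. By Claim \ref{clm:small} some $c_i$ spans $U$, so the circuit $c_i'$ spans $U/\spn{x}$. Theorem \ref{thm:rigid} and (\ref{eq:drop}) give
\[
\phi(n-1)\leq\dim S(c_i')\leq\dim\pi S=\phi(n)-\dim\Theta_x\leq\phi(n-1).
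\]
Hence $\dim\Theta_x=d+1$, $c_i'$ is tight and $S(c_i')=\pi S$. By Claim \ref{clm:n} and the minimality of $n$, the theorem applies to $c_i'$.

If $c_i'$ is spherical, then (ii) holds by Lemma \ref{lem:sphere}(a). Otherwise $c_i'$ has a separation of order at most $d$. Since $\pi(B)\subseteq B(\pi S)$, its preimage is a cut with $x\in H$. By ($\dagger$), $H$ is spanned by ridges of $c$, so $L\subseteq H$.
\end{proof}

We record how $T$ lifts back to $U$ in case (ii). Let $\Pi$ be the plane $\pi(\Theta_x)$. If $y$ and $y+tx$ both lie in $B$ and $t\neq0$, then $xy\in S$. Hence a vector outside $\Pi$ has at most one preimage in $B$. This has two consequences.
\begin{enumerate}
\item[($\diamond$)] Each face of $T$ other than $\Pi$ is the projection of a unique facet of $c$, its \emph{lift}. If two such faces share an edge which does not lie in $\Pi$, then their lifts agree along this edge.
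\end{enumerate}

\begin{claim}\label{clm:solid}
$B$ contains no subspace of dimension $d+1$.
\end{claim}
\begin{proof}
Suppose that $L$ is such a subspace, and let $x$ be general in $L$. Then $\Theta_x=L$. Case (i) is excluded by ($\dagger$), so (ii) holds, and $\Pi$ is a face of $T$ by Lemma \ref{lem:sphere}(a).

Around each vertex of $T$, the faces other than $\Pi$ are connected through edges which do not lie in $\Pi$. By ($\diamond$), their lifts all give the same lift of that vertex. The $n-1$ lifted vertices span a hyperplane $U_2$ which avoids $x$. A facet of $c$ which does not lie in $L$ is the lift of a face other than $\Pi$, so lies in $U_2$. Thus $(L,U_2)$ is a separation of order $d$, a contradiction.
\end{proof}

Claims \ref{clm:project} and \ref{clm:solid}, together with ($*$), imply that each ridge $R$ lies in exactly two facets $F,F'$, and that $\Theta_x=F+F'$ for general $x\in R$. The $(d-1)$-cycles $\partial c_F$ and $\partial c_{F'}$ therefore have the same flags ending with $R$. We call the first members of these flags the \emph{vertices of $R$}.

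\begin{claim}\label{clm:quad}
If $c$ has a cut, then $d=3$ and $H$ has a basis $a_1,\dots,a_4$ such that $B\cap H$ is the union of the four lines $\spn{a_i,a_{i+1}}$, with subscripts modulo four. Each of these lines is a ridge whose only vertices are $\spn{a_i}$ and $\spn{a_{i+1}}$, and it lies in one facet on each side of the cut.
\end{claim}
\begin{proof}
Let $I$ be the space of restrictions to $H$ of the forms in $S^\perp$. Its zero set is $Y=B\cap H$. By ($\dagger$), $I\neq0$ and $Y$ contains the seam $b$.

Suppose that the forms in $I$ have a common linear factor. Then $Y$ is the union of a hyperplane $M$ of $H$ and a subspace $M'$. Since $b$ spans $H$, some facet of $b$ lies in $M'$. Hence $M\cap M'$ contains a nonzero vector, and this vector contradicts ($\dagger$).

Suppose next that $I$ is spanned by one irreducible form. A nonzero vector in its radical would contradict ($\dagger$), so the form is nondegenerate. It vanishes on a facet $R$ of $b$, which has codimension two in $H$, so $d=3$. Let $F,F'$ be the facets of $c$ containing $R$. For general $x\in R$, the tangent plane to $Y$ at $x$ lies in $\Theta_x=F+F'$. These planes vary with $x$, so $F+F'=H$. Then $F\subseteq Y$, but a smooth quadric surface contains no plane.

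Hence $I$ contains two coprime forms. Their common zero set has pure codimension two and degree at most four, so $b$ has at most four facets. By Lemma \ref{lem:basic}, each of these meets at least $d-1$ others in a space of dimension $d-2$. If every two of them met in this way, then they would either lie in a common $d$-dimensional space or contain a common $(d-2)$-dimensional space. This is impossible by ($\dagger$) and Lemma \ref{lem:basic}(b).

It follows that $d=3$ and that $b$ has exactly four facets, whose union is $Y$. Each of these four lines carries a positive even number of vertices of $b$, and each vertex lies on another of the lines. So each line carries exactly two vertices and $b$ is a quadrilateral. As $b$ spans $H$, its vertices give a basis. The last assertion follows from the definition of the seam.
\end{proof}

We refer to the seam in Claim \ref{clm:quad} as a \emph{separating quadrilateral}.

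\begin{claim}\label{clm:every}
We have $d=3$, and every ridge is a side of a separating quadrilateral.
\end{claim}
\begin{proof}
Let $x$ be general in a ridge $R$, and let $F,F'$ be the facets containing $R$. If (i) holds, then we are done by Claim \ref{clm:quad}. So suppose that (ii) holds.

By Claim \ref{clm:solid} and ($*$), no facet other than $F$ and $F'$ lies in $\Theta_x$. Hence $\Pi$ is not a face of $T$, and the facets other than $F$ and $F'$ are exactly the lifts of the faces of $T$. The facet $F$ has at least two ridges other than $R$. They lie in two further facets, whose projections are different faces containing the line $\pi(F)$. So $\pi(F)$ is an edge of $T$, and similarly so is $\pi(F')$. These two edges meet in a vertex $w$; call them $wa$ and $wa'$. Since $\Pi=\spn{w,a,a'}$ is not a face, they are the only edges of $T$ in $\Pi$.

By ($\diamond$), each vertex other than $w$ has the same lift in all faces containing it, and we denote this lift by the same letter. The edges $wa$ and $wa'$ divide the faces at $w$ into two arcs, which give two lifts $u$ and $v$ of $w$. The two faces at $wa$ lie in different arcs, so $F=\spn{u,v,a}$. Similarly $F'=\spn{u,v,a'}$.

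The facets of $c$ are therefore the faces of a plane triangulation $T'$, obtained from $T$ by splitting $w$. Its $n$ vertices span $U$, so form a basis, and $S=S(T')$. A separating triangle of $T'$ would give a separation of order three. Hence $T'$ is $4$-connected and $c$ is spherical, a contradiction.
\end{proof}

We finish by showing that $c$ is an octahedron. This is a geometric form of the argument that every other $4$-connected plane triangulation has an edge in no separating $4$-cycle, see \cite{HN} and \cite[Section 5]{CJT1}.

A cut partitions the facets into the set $\cA_1$ of those in $U_1$ and the set $\cA_2$ of those in $U_2$. Each $\cA_i$ is connected through ridges which do not lie in $H$. Indeed, the boundary of any component is a nonzero $2$-cycle in $B\cap H$, so uses all four sides of the seam, and each side lies in only one member of $\cA_i$.

Choose a cut with $|\cA_1|$ as small as possible, and let $a_1,\dots,a_4$ be the vertices of its seam $b$. Let $R$ be a ridge which lies in $U_1$ but not in $H$, and let $b'$ be any separating quadrilateral with side $R$. If $b'$ lay in $U_1$, then the connectivity of $\cA_2$ would put all of $\cA_2$ on one side of $b'$. The other side would consist of members of $\cA_1$ and would omit one of the two facets at $R$, contrary to our choice. Hence $b'$ has a vertex outside $U_1$, and it also has a vertex outside $U_2$. Every side of $b'$ lies in $U_1$ or $U_2$, so these two vertices are opposite and the remaining two lie in $H$. In particular, exactly one vertex of $R$ lies in $H$.

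Each $F\in\cA_1$ has a vertex outside $H$. This vertex lies on two ridges of $F$, and both have their other vertex in $H$. So $F\cap H$ is a line, and hence is a side of $b$. It follows that $\cA_1=\{F_1,\dots,F_4\}$ with $a_i,a_{i+1}\in F_i$. The facets $F_i$ and $F_{i+2}$ share no ridge, since otherwise $F_i+F_{i+2}$ would be equal to $H$. Thus $F_i$ has exactly three ridges, namely its side of $b$ and the lines $F_i\cap F_{i\pm1}$. Consequently the $F_i$ are the triangles $za_ia_{i+1}$ for a single vertex $z\notin H$.

Let $b'$ and $b''$ be separating quadrilaterals through $za_1$ and $za_2$, and let $H'$ and $H''$ be their spans. By Claim \ref{clm:quad}, the diagonals of $b'$ and $b''$ do not lie in $B$. Hence $b'=za_1ya_3$ and $b''=za_2y'a_4$ for some vertices $y,y'$ outside $U_1$. The facets $F_1$ and $F_2$ lie on different sides of $b''$, so $a_1$ and $a_3$ lie on different sides and not in $H''$. Since the lines $ya_1$ and $ya_3$ lie in $B$, we have $y\in H''$. Hence $y$ lies on $y'a_2$ or $y'a_4$. By symmetry, $y'$ lies on $ya_1$ or $ya_3$. If $y$ and $y'$ were different points, then the line through them would contain two of the $a_i$ and so would lie in $U_1$. Therefore $y=y'$.

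By ($*$), each plane $ya_ia_{i+1}$ lies in $B$. So $B$ contains the cycle $o$ of an octahedron $O$ on the six linearly independent vertices $z,y,a_1,\dots,a_4$. The cycle $c+o$ lies in $U_2$ and is small. By Claim \ref{clm:small}, $o$ is not small, so $n=6$. Since $S(O)\subseteq S$ and both spaces have dimension $\phi(6)=18$, the circuit $c$ is spherical. This contradiction completes the proof.\qed

\section{Global rigidity: proofs of Theorems \ref{thm:main} and \ref{thm:perturb}}\label{sec:global}
Let $G$ be a bracing of a polyhedral hypersurface $\cP$. For a subspace $K\subseteq\R^V$ and $v\in V$, let $z_v\in K^*$ be evaluation at $v$, and put
\[
S_K=\spn{\,z_v^2,\ z_uz_v\ :\ v\in V,\ uv\in E(G)\,}\subseteq\Sym K^*.
\]
We regard the members of $S_K$ as symmetric bilinear forms on $K$. For $\xi\in W^{d+1}$, define
\begin{align*}
\Sigma(\xi)&=\{\Omega\in S_W:\Omega(\xi_i,\cdot)=0\text{ for }0\leq i\leq d\},\\
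K(\xi)&=\{w\in W:\Omega(w,\cdot)=0\text{ for all }\Omega\in\Sigma(\xi)\}.
\end{align*}
These are the analogues of the space of stress matrices and the shared stress kernel. By (P3), $\cP$ does not lie in a hyperplane. So $\xi_0,\dots,\xi_d$ are linearly independent when $\xi$ is close to $(1,p)$, and also for almost all $\xi$.

\begin{lemma}\label{lem:gauss}
For almost all $\xi$, the space $K=K(\xi)$ satisfies $\dim S_K\leq\phi(\dim K)$.
\end{lemma}
\begin{proof}
Outside a proper algebraic subset of $W^{d+1}$, both $\Sigma(\xi)$ and $K(\xi)$ have constant dimension and vary smoothly. Let $\xi$ be such a point. Given $\Omega\in\Sigma(\xi)$, $\eta\in W^{d+1}$ and $w\in K$, choose smooth paths $\Omega_t\in\Sigma(\xi+t\eta)$ and $w_t\in K(\xi+t\eta)$ starting at $\Omega$ and $w$. Differentiating at $t=0$ gives
\[
\dot\Omega(\xi_i,\cdot)=-\Omega(\eta_i,\cdot)
\qquad\text{and}\qquad
\dot\Omega(w,w')=-\Omega(\dot w,w')=0\quad\text{for all }w'\in K.
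\]
The functionals $\Omega(\eta_i,\cdot)$ span the annihilator of $K$ in $W^*$. Hence every $(d+1)$-tuple of functionals in this annihilator is equal to $(\Omega'(\xi_i,\cdot))_i$ for some $\Omega'\in S_W$ which vanishes on $K\times K$.

Now suppose that $\Omega''\in S_W$ satisfies $\Omega''(\xi_i,K)=0$ for all $i$. Subtracting a suitable $\Omega'$ gives a member of $\Sigma(\xi)$, so $\Omega''$ vanishes on $K\times K$. In other words, $S_K\cap\Sym A=0$, where $A\subseteq K^*$ is the annihilator of $\xi_0,\dots,\xi_d$. The bound follows.
\end{proof}

\begin{lemma}\label{lem:connelly}
For almost all $\xi$ close to $(1,p)$, every $q=(q_1,\dots,q_d)$ which is equivalent to $p_\xi$ satisfies $\xi_0q_j\in K(\xi)$ for all $j$.
\end{lemma}
\begin{proof}
By Fubini's theorem we may fix $\xi_0$. The space $W/\xi_0$ consists of the functions which are affine on each facet of the realisation $p_\xi$. After dividing all functions by $\xi_0$, we may therefore assume that $\xi_0=1$. Each $V(F)$ is a clique, so $q$ is obtained from $p_\xi$ by an isometry on each facet. Hence $q\in W^d$.

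Let $f:W^d\to\R^{E(G)}$ give the squared edge lengths. For almost all $p_\xi$, the point $f(p_\xi)$ is a nonsingular point of the Zariski closure of $f(W^d)$, and the tangent space there is the image of $df_{p_\xi}$. Since $f(q)=f(p_\xi)$, this tangent space contains the image of $df_q$.

Let $\Omega\in\Sigma(\xi)$, and write
\[
\Omega=\sum_{uv\in E(G)}\omega_{uv}(z_u-z_v)^2+\sum_{v\in V}\lambda_vz_v^2.
\]
Since $\Omega(1,\cdot)=0$, the vector $\lambda$ annihilates $W$. It is thus a sum of affine dependencies $\mu$, each supported on some $V(F)$. For such a $\mu$ and any $a\in V(F)$, we have $\sum\mu_vz_v^2=\sum\mu_v(z_v-z_a)^2$. So we may take $\lambda=0$.

Then $\omega\cdot df_r(y)=2\sum_j\Omega(r_j,y_j)$ for all $r,y\in W^d$. Hence $\omega$ annihilates the image of $df_{p_\xi}$, and therefore that of $df_q$. This says that $\Omega(q_j,\cdot)=0$ for all $j$.
\end{proof}

\begin{lemma}\label{lem:lift}
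Let $\xi$ be close to $(1,p)$ and let $K$ be a subspace of $W$ containing $\xi_0,\dots,\xi_d$. Then the spaces $\spn{z_v:v\in V(F)}$, for $F\in\cP$, are the facets of a circuit which spans $K^*\otimes\C$.
\end{lemma}
\begin{proof}
The restriction of $K$ to $V(F)$ is the space of all affine functions on $F$. So the vectors $z_v$ at the vertices of a $j$-face span a space of dimension $j+1$. For a nonempty face $\sigma$ of a facet, let $[\sigma]$ be the sum of the flags spanned by the maximal chains of nonempty faces of $\sigma$. Then $\partial[\sigma]=\sum[\tau]$, summed over the facets $\tau$ of $\sigma$. By (P1), $c=\sum_{F\in\cP}[F]$ is a cycle.

We claim that $\sum[R]\neq0$ for every nonempty set of ridges $R$. Subspaces which are distinct when formed from the vectors $(1,p(v))$ remain distinct when formed from the vectors $\xi(v)$, and hence from the vectors $z_v$. So it suffices to prove the claim for the vectors $(1,p(v))$.

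In that setting, suppose that some $j$-polytopes $\sigma$ with a common affine hull satisfy $\sum[\sigma]=0$. Then almost every point of the hull lies in an even number of them. This is clear for $j=0$. For $j\geq1$, induction shows that the parity does not change when we cross a hyperplane of the hull at a general point, and the parity is even far away. The claim now follows from (P2).

By the claim and (P1), no nonempty proper subset of $\cP$ gives a cycle, not even the zero cycle. Since $\cP$ does not lie in a hyperplane, it follows that each listed space is a facet of $c$ and that $c$ is a circuit. The vectors $z_v$ span $K^*$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm:perturb}.}
Every separator of $G$ affinely spans $\R^d$ under $p$, and so also under $p_\xi$ when $\xi$ is close to $(1,p)$. Let $\xi$ be such a point for which Lemmas \ref{lem:gauss} and \ref{lem:connelly} hold, and put $K=K(\xi)$.

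\paragraph{\boldmath Case 1: $\dim K=d+1$.}
By Lemma \ref{lem:connelly}, any equivalent $q$ has the form $Mp_\xi+t$ for a matrix $M$ and a vector $t$. The quadratic form $|My|^2-|y|^2$ vanishes on the linear hyperplane parallel to each facet. Take a facet, two non-parallel ridges of it, and a second facet at each of these ridges. By (P3), no two of the three facets are parallel. The form therefore vanishes identically, so $M$ is orthogonal and $(G,p_\xi)$ is globally rigid.

\paragraph{\boldmath Case 2: $\dim K\geq d+2$.}
We will obtain a contradiction. Let $c$ be the circuit given by Lemma \ref{lem:lift}. Each $V(F)$ is a clique, so $S(c)\subseteq S_K\otimes\C$. By Theorem \ref{thm:rigid} and Lemma \ref{lem:gauss}, these two spaces are equal and $c$ is tight. In particular $\spn{z_u,z_v}\subseteq B(c)$ for every edge $uv$ of $G$, including the braces. We now apply Theorem \ref{thm:tight}.

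Suppose that $c$ has a separation $(U_1,U_2)$ of order at most $d$, and put $X=\{v:z_v\in U_1\cap U_2\}$. Every $z_v$, and every line $\spn{z_u,z_v}$ with $uv\in E(G)$, lies in $U_1$ or $U_2$. Neither subspace contains all the $z_v$. Hence $X$ separates $G$. The linear map which sends each $z_v$ to $\xi(v)$ shows that $p_\xi(X)$ lies in a hyperplane, a contradiction.

So $d=3$ and $S(c)=S(T)$ for a $4$-connected plane triangulation $T$. Each facet of $\cP$ spans a face of $T$. By (P3), each ridge of $\cP$ lies in two different faces of $T$, so spans an edge of $T$. Each vertex of $\cP$ lies on two non-collinear ridges, so $z_v$ is proportional to a vertex of $T$. This gives a bijection from $V$ to $V(T)$, because $p_\xi$ is injective and the $z_v$ span. The equality $S_K\otimes\C=S(T)$ now gives $G\cong T$, contrary to hypothesis.\qed

\paragraph{Proof of Theorem \ref{thm:main}.}
We first prove necessity. Let $X$ be a flat separator, with $p(X)$ in a hyperplane $H$. Every component of $G-X$ has a vertex outside $H$. Otherwise all the facets at a vertex of that component would lie in $H$, contrary to (P3). Reflecting one component in $H$ therefore gives an equivalent map which is not congruent to $p$.

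If $d=3$ and $G$ is a $4$-connected plane triangulation, then $G$ contains no $K_4$. So every facet is a triangle and the coordinates of $p$ are algebraically independent. Hendrickson \cite{H} showed that, if such a framework in $\R^3$ has at least five vertices and is globally rigid, then it stays rigid when any edge is deleted. This requires at least $3|V|-5$ edges, and $G$ has only $3|V|-6$.

For sufficiency, let $Z$ be the set of $q\in\cR$ for which $(G,q)$ is globally rigid. By quantifier elimination, $Z$ is described by the signs of finitely many rational polynomials. Since $p$ is generic, each of them has constant sign on a neighbourhood of $p$ in $\cR$. This neighbourhood meets $Z$ by Theorem \ref{thm:perturb}. Hence $p\in Z$.\qed

\section{Convex polyhedra: proof of Corollary \ref{cor:convex}}
The following lemma uses a counting argument of the kind introduced by Steinitz \cite{SR}.

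\begin{lemma}\label{lem:four}
In a generic convex polyhedron in $\R^3$, any four coplanar vertices lie on a common face.
\end{lemma}
\begin{proof}
Suppose that four vertices lie on a plane $H$ which is not the plane of a face. Let $\Gamma$ be the vertex-face incidence graph. It is a bipartite plane graph of minimum degree at least three. Each of its $4$-cycles comes from an edge of the polyhedron, so bounds a region of $\Gamma$. Form $\Gamma^+$ by adding a node $H$ adjacent to the four vertices.

Represent each plane $F$, including $H$, by an affine function $h_F$. Consider the equations $h_F(p(v))=0$ for the edges $vF$ of $\Gamma^+$, with the functions and the points as variables. If their differentials are independent, then we can move $p$ slightly within $\cR$ so that exactly three of the four vertices lie on the displaced plane $H$. No three vertices are collinear, so the four vertices are then not coplanar. This contradicts genericity.

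Hence there are coefficients $\tau_{vF}$, not all zero, such that
\[
\sum_v\tau_{vF}\,(1,p(v))=0\ \text{ for each }F,\qquad
\sum_F\tau_{vF}\,h_F=0\ \text{ for each }v.
\]
Let $\Gamma'$ be the subgraph formed by the edges of $\Gamma$ with nonzero coefficients. It is nonempty, since the plane $H$ is different from the face planes. Let $\nu$ be its number of nodes.

No three vertices are collinear and, by polarity, no three face planes contain a common line. So every node of $\Gamma'$ has degree at least four, except possibly the four chosen vertices, which have degree at least two if they occur. Thus $\Gamma'$ has at least $2\nu-4$ edges, which is the maximum for a bipartite plane graph. It follows that four nodes have degree exactly two, and that every region of $\Gamma'$ is bounded by a $4$-cycle. Since $\Gamma'$ is not itself a $4$-cycle, each of its regions is a region of $\Gamma$. Hence $\Gamma'=\Gamma$, which contradicts the minimum degree of $\Gamma$.
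\end{proof}

\paragraph{Proof of Corollary \ref{cor:convex}.}
In a convex polyhedron, the vertices outside a given face induce a connected subgraph, and each vertex of the face has a neighbour outside it. So no subset of a face separates $G$. By Lemma \ref{lem:four}, the flat separators are therefore exactly the separators of size at most three. A $4$-connected bracing is a plane triangulation if and only if all faces are triangles and there are no braces. The result now follows from Theorem \ref{thm:main}.\qed

\medskip

Our proofs use the rigidity of the facets in Lemma \ref{lem:connelly}. They do not decide what happens when a flat non-triangular face is only triangulated, so that an equivalent framework may fold it.

\end{document}
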